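\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbf{M}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\coeff}{coeff}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal denominators for discrepancies of Calabi--Yau pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,B)$ be a klt Calabi--Yau pair with $rB$ integral, and let $k$ be the relative dimension of its MRC fibration. We prove that the discrepancies of its log places have a common denominator at most $C_kr^{2^k}$. The exponent is optimal for every $k\geq 2$. The least denominator that serves all pairs of dimension $d\geq 2$ at once has logarithm of exact order $r^{2^d-1}$. We also obtain the bound $C_cr^{2^c}$, again of optimal order, for the index of an slc Calabi--Yau pair of coregularity $c$.
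\end{abstract}

\maketitle
\tableofcontents

The ground field is $\C$.

\section{Introduction}

A Calabi--Yau pair is a projective lc pair $(X,B)$ with $K_X+B\sim_\Q 0$. Jiao proved that the discrepancies of the log places of a klt Calabi--Yau pair have bounded denominators once the dimension $d$ and an integer $r$ with $rB$ integral are fixed. This is \cite[Theorem 1.1]{Jia24} for $B=0$ and \cite[Theorem 4.4]{Jia24} in general. Thus there is a least positive integer $l(d,r)$ such that $l(d,r)B_{Y,\geq 0}$ is integral for every such pair and every crepant birational morphism $(Y,B_Y)\to (X,B)$. The proof gives no estimate for these denominators.

We determine their order of growth in $r$ in every dimension. The upper bound does not involve $\dim X$.

\begin{thm}\label{main}
For every $k\geq 0$ there is a constant $C_k$ with the following property.

Let $(X,B)$ be a klt Calabi--Yau pair of any dimension with $rB$ integral, and assume that the MRC fibration of $X$ has relative dimension $k$. Then there is a positive integer
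$$I\leq C_k\,r^{2^k-1}$$
such that $rIB_{Y,\geq 0}$ is integral for every crepant birational morphism $(Y,B_Y)\to(X,B)$. In particular, $(X,B)$ is $C_k^{-1}r^{-2^k}$-lc.
\end{thm}

This has the right order, both for a single pair and for all pairs at once.

\begin{thm}\label{sharp}
Fix $d\geq 2$.
\begin{enumerate}
\item For every $r\geq 2$ there is a klt Calabi--Yau pair $(X,\frac1rH)$, with $X$ rational of dimension $d$ and $H$ prime, that has a log place of log discrepancy $1/l$ for an integer $l>r^{2^d}$.
\item There is a constant $C'_d$ such that, as $r\to\infty$,
$$\Big(\frac1{d!}-o(1)\Big)r^{2^d-1}\ \leq\ \log l(d,r)\ \leq\ C_d'\,r^{2^d-1}.$$
\end{enumerate}
\end{thm}

Theorem \ref{main} is deduced from an estimate for the index, that is, the least $m\geq 1$ with $m(K_X+B)\sim 0$. The index conjecture was open when \cite{Jia24} appeared. It has since been proved, also for slc pairs, by OpenAI \cite{OAI26}. Hu, Liu and Shen \cite{HLS26} gave another proof, and they bound the index of an lc pair in terms of its coregularity and its coefficient set. These theorems treat one coefficient set at a time. In coregularity zero, Filipazzi, Mauri and Moraga \cite{FMM25} showed that the index divides $2r$; for small coregularity see also \cite{FFMP25}. We find the optimal dependence on $r$ in every coregularity. Put
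$$\Phi_r=\Big\{1-\frac{i}{rb}\ \Big|\ i,b\in\Z,\ 0\leq i\leq r,\ b\geq 1\Big\}\ \supset\ \tfrac1r\Z\cap[0,1].$$

\begin{thm}\label{index}
Let $(X,B)$ be a connected projective slc pair of coregularity $c$, with $K_X+B\sim_\Q 0$ and with coefficients in $\Phi_r$. Then $rI(K_X+B)\sim 0$ for some positive integer $I\leq C_c\,r^{2^c-1}$. For no $c$ can the exponent be lowered.
\end{thm}

There is a local counterpart.

\begin{thm}\label{local}
Let $(X,B)$ be an lc pair of dimension $d\geq 1$ with $rB$ integral, and let the closed point $x$ be an lc center. Then the Cartier index of $K_X+B$ at $x$ is at most $C_d\,r^{2^{d-1}}$. The exponent is optimal for $d\geq 3$.
\end{thm}

All the upper bounds come from the next result. It is the sharp form, in $r$, of \cite[Corollary 1.5(i)]{HLS26}.

\begin{thm}\label{characters}
Let $(X,B)$ be a Calabi--Yau pair of coregularity $c$ with $r(K_X+B)\sim 0$. Then the crepant birational self-maps of $(X,B)$ act on $H^0(X,r(K_X+B))$ through a group of order at most $C_c\,r^{2^c-1}$.
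\end{thm}

The constants are not explicit, and we do not determine how they grow with the dimension. For a fixed $r$, the existence of some bound in Theorems \ref{index} and \ref{characters} is known, and we use it for pairs with bounded data. The inputs taken from recent preprints are Theorems \ref{gmm}, \ref{known} and \ref{bdy}.

\medskip
\noindent\textbf{Sketch of the proof}. On a cyclic cover $r(K_X+B)$ becomes trivial, and the index becomes the order of a character. The gain is that a klt pair with $r(K_X+B)\sim0$ is $\frac1r$-lc, however singular the original pair was.

Suppose first that $B$ is big. By the Hurwitz-type argument of \cite{HMX13}, a finite group acting on $(X,B)$ has order at most a constant times $\vol(B_{\rm red})\leq r^d\vol(-K_X)$. Bie, Du and Yu \cite{BDY26} bound the last volume by a constant times $r^{2^d-d-1}$. This gives the exponent $2^d-1$.

In general we use the Iitaka fibration of $B$, in place of the tower of Fano contractions used in \cite{Jia24}. Its general fiber carries no boundary, so its invariants are bounded independently of $r$. We then apply the volume argument on the base. The main technical point is that the moduli part keeps bounded denominators on the quotient of the base, even for a self-map of infinite order. Koll\'ar's theory of sources reduces the lc and slc cases to the klt case. The passage from $d$ to $k$ is a short consequence of \cite[Corollary 1.6]{Jia24}.

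The examples live on toric varieties. They use the Sylvester-type sequence of \cite{Amb16}, in the spirit of \cite{ETW22}. Vinogradov's estimate for exponential sums shows that a positive proportion of the primes of size about $r^{2^d-1}$ divide their denominators.

\section{Preliminaries}

\subsection{Notations and basic definitions}
Our terminology follows \cite{KM98} and \cite{Kol13}, except that $a(E,X,B)$ is the \emph{log} discrepancy. A log place is a prime divisor $E$ over $X$ with $a(E,X,B)<1$. The positive part of a $\Q$-divisor $D$ is $D_{\geq0}$. A constant $C_n$ depends only on $n$, is nondecreasing in $n$, and may be enlarged from one statement to the next.

An \emph{$m$-form} on a variety $X$ of dimension $n$ is a nonzero element $\tau$ of $(\bigwedge^n\Omega_{\C(X)/\C})^{\otimes m}$. On a normal birational model $Y$ put $B_Y(\tau)=-\frac1m\dv_Y\tau$. The sub-pairs $(Y,B_Y(\tau))$ all have the same log discrepancies
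\begin{equation}\label{ld}
a(E,\tau)=1+\tfrac1m\ord_E\tau\in\tfrac1m\Z .
\end{equation}
A pair satisfies $m(K_X+B)\sim0$ exactly when $B=B_X(\tau)$ for an $m$-form $\tau$. In a finite extension of $\C(X)$, log discrepancies are multiplied by the ramification index \cite[proof of Proposition 5.20]{KM98}.

We call $\tau$ \emph{klt} if, on some normal projective model $Y$, the divisor $B_Y(\tau)$ is effective and $(Y,B_Y(\tau))$ is klt. We write
$$\mu(\tau)=\{\lambda\in\C^*\mid g^*\tau=\lambda\tau\text{ for some birational self-map }g\}.$$
If $B=B_X(\tau)$ for an $r$-form $\tau$, this is the group in Theorem \ref{characters}.

The \emph{coregularity} $c$ of a Calabi--Yau pair is the dimension of a minimal lc center on a dlt modification, where the whole variety counts as an lc center. The number $\dim X-c$ is the largest rational rank of a quasi-monomial valuation of log discrepancy zero. Hence $c$ is unchanged by finite crepant covers. For an slc pair we take the least coregularity of a component of the normalization.

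\subsection{Sources}
Let $m$ be even, and let $\omega$ be an $m$-form such that $(X,B_X(\omega))$ is a dlt pair. Let $X\to Z$ be a contraction and $z\in Z$ a closed point that is the image of an lc center. We allow $Z=\{z\}$. If $S$ is a minimal lc center over $z$, then the iterated residue $\Res_S\omega$ is a klt $m$-form on $S$. We call it a \emph{source} of $\omega$.

\begin{lemma}\label{source}
Let $(X_i,\omega_i,S_i)$, $i=1,2$, be as above, over the same $z\in Z$. Suppose a birational map $X_1\dashrightarrow X_2$ over $Z$ pulls $\omega_2$ back to $\omega_1$. Then some birational map $S_1\dashrightarrow S_2$ pulls $\Res_{S_2}\omega_2$ back to $\Res_{S_1}\omega_1$.

In particular, if a birational self-map $g$ of $X$ covers an automorphism of $Z$ fixing $z$, and $g^*\omega=\lambda\omega$, then $\lambda\in\mu(\Res_S\omega)$.
\end{lemma}
\begin{proof}
The first assertion is the uniqueness of sources and of their residue maps. See \cite[Section 4.4, Theorems 4.40 and 4.45]{Kol13}, and compare \cite[Lemma 2.16]{FG14}. For the second, apply it to $\lambda\omega$ and $\omega$, composing one of the two maps to $Z$ with the given automorphism.
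\end{proof}

\subsection{Minimal models and boundedness}

\begin{thm}[{OpenAI, Hu--Ji--Liu; see \cite[Section 1]{HLS26}}]\label{gmm}
A projective klt pair with pseudo-effective log canonical divisor has a good minimal model.
\end{thm}

\begin{thm}[{\cite{OAI26}, \cite[Theorem 1.8(ii), Corollary 1.5(i)]{HLS26}}]\label{known}
There are positive integers $a(n)$ and $L(n,m)$ such that, in dimension at most $n$,
\begin{enumerate}
\item $a(n)K_F\sim0$ for every projective klt variety $F$ with $K_F\sim_\Q0$, and
\item $\mu(\omega)$ is finite, of order dividing $L(n,m)$, for every klt $m$-form $\omega$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{BDY26}}]\label{bdy}
Let $W$ be a normal projective $\Q$-Gorenstein variety of dimension $s\geq1$, and let $0<\epsilon\leq1$. If there is an $\epsilon$-lc pair $(W,\Delta)$ with $-(K_W+\Delta)$ ample, then $\vol(-K_W)\leq C_s\,\epsilon^{-(2^s-s-1)}$.
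\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{BZ16}}]\label{bz}
For positive integers $s,q$ there is $v(s,q)>0$ with the following property. Let $(V,\Gamma)$ be a projective lc pair of dimension $s$ with coefficients in $\Phi_1$, and let $qM$ be a nef Cartier divisor. If $K_V+\Gamma+M$ is big, then its volume is at least $v(s,q)$.
\end{thm}

\subsection{Canonical bundle formula}\label{cbf}
Let $(X,B)$ be a klt Calabi--Yau pair and $f:X\to W$ a contraction. A prime divisor $E$ over $X$ that does not dominate $W$ lies over a prime divisor $P$ over $W$, in the sense that $\ord_E|_{\C(W)}=m_E\ord_P$ for a positive integer $m_E$. Put
$$t_P=\min_{E\text{ over }P}\frac{a(E,X,B)}{m_E}>0,\qquad \Theta_V=\sum_{P\subset V}(1-t_P)P$$
for each normal projective model $V$ of $W$. Then $\Theta_W\geq0$.

For any $j$-form $\theta$ on $W$, the divisors $M_V=B_V(\theta)-\Theta_V$ represent the moduli part $\M$, so that $K_V+\Theta_V+M_V\sim_\Q0$. By \cite[Theorem 0.2]{Amb04} there is a smooth model $V$ such that $M_V$ is nef and $\M$ descends to $V$. The latter means that $M_{V'}$ is the pullback of $M_V$ on every higher model $V'$.

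\subsection{Examples}\label{examples}
Fix $d,r\geq2$. Define $D_0=1$, $e_j=rD_{j-1}+1$ and $D_j=e_jD_{j-1}$. Then
\begin{equation}\label{syl}
\frac r{e_j}=\frac1{D_{j-1}}-\frac1{D_j},\qquad \sum_{j=1}^d\frac r{e_j}=1-\frac1{D_d},
\end{equation}
and $D_j$ is a monic polynomial in $r$ of degree $2^j-1$.

\begin{lemma}\label{toric}
Let $I$ be a positive integer prime to $D_d$ such that
$$rI\geq e_d\qquad\text{and}\qquad\sum_{j=1}^d\lfloor rI/e_j\rfloor=I-1.$$
Then there is a klt Calabi--Yau pair $(X,\frac1rH)$, with $X$ toric of dimension $d$ and $H$ prime, that has a log place of log discrepancy $1/(rI)$.
\end{lemma}
\begin{proof}
Put $k_0=1$ and $k_j=\lfloor rI/e_j\rfloor\geq1$, so that $\sum_{j=0}^dk_j=I$. Let $H_0,\dots,H_d$ be the coordinate hyperplanes of $\mathbb P^d$, and let $H$ be a general hyperplane. The divisor
$$\frac1rH+\sum_{j=0}^d\Big(1-\frac{k_j}{rI}\Big)H_j$$
is a klt boundary of degree $d+1$. So it equals $B_{\mathbb P^d}(\tau)$ for a klt $rI$-form $\tau$, and $a(H_0,\tau)=1/(rI)$.

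The lattice of the fan of $\mathbb P^d$ is $\Z^{d+1}/\Z\mathbf 1$, where $\mathbf 1=\mathbf u_0+\dots+\mathbf u_d$ is the sum of the standard basis. Consider
$$v_0=\mathbf u_d+(rI-k_d)\mathbf u_0,\qquad v_j=e_j\mathbf u_j+(rI-e_jk_j)\mathbf u_0\quad(1\leq j\leq d).$$
Since $d\geq2$, each $v_j$ lies in a two-dimensional cone of this fan. Each is primitive, because $\gcd(e_j,rI)=1$. Each has scalar product $rI$ with $\mathbf k=(k_0,\dots,k_d)$. As $H$ contains no torus orbit, the toric divisor $E_j$ of $v_j$ has $a(E_j,\tau)=1$.

We solve $\sum_{j=0}^d\alpha_jv_j=\mathbf 1$. The coordinates $1,\dots,d$ give $\alpha_j=1/e_j$ for $0<j<d$, and $\alpha_d=(1-\alpha_0)/e_d$. The remaining equation may be replaced by the scalar product with $\mathbf k$, which reads $\sum\alpha_j=1/r$. By \eqref{syl} there is a unique solution, and it has $\alpha_0=(rD_{d-1})^{-2}$. Thus the $v_j$ are a basis of $\Q^{d+1}$ and all $\alpha_j$ are positive.

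Consequently the images of the $v_j$ are the rays of a projective toric variety $X$ of Picard number one. The only prime divisors of $X$ outside the torus are the $E_j$. Hence $B_X(\tau)$ is $\frac1r$ times the strict transform of $H$.
\end{proof}

\section{Characters of klt Calabi--Yau pairs}

This section proves the klt case of Theorem \ref{characters}.

\begin{prop}\label{klt}
If $\tau$ is a klt $r$-form in dimension $n$, then $|\mu(\tau)|\leq C_n\,r^{2^n-1}$.
\end{prop}

Until the end of the section we fix $\tau$ and a birational self-map $g$ with $g^*\tau=\lambda\tau$. The map $g$ may have infinite order.

\begin{lemma}\label{fibration}
There are a normal projective model $X$, a contraction $f:X\to W$, and an effective ample $\Q$-divisor $A$ on $W$ such that
\begin{itemize}
\item $B:=B_X(\tau)$ equals $f^*A$, and
\item $g$ induces an automorphism of $W$ of finite order $N$.
\end{itemize}
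Here $W$ may be a point, in which case $B=0$ and $N=1$.
\end{lemma}
\begin{proof}
Let $(Y,B_Y)$, with $B_Y=B_Y(\tau)$, be a $\Q$-factorial terminalization \cite[Corollary 1.4.3]{BCHM10}. The prime divisors of $Y$ are exactly the divisors $E$ with $a(E,\tau)\leq1$. So $g$ permutes them and preserves $B_Y$. It therefore preserves the subspaces $R_j=H^0(Y,jB_Y)$ of $\C(Y)$.

Choose a rational $\delta>0$ with $(Y,(1+\delta)B_Y)$ klt. The log canonical divisor of this pair is $\Q$-linearly equivalent to $\delta B_Y$, so the pair has a good minimal model $X$ by Theorem \ref{gmm}. Then $B=B_X(\tau)$ is effective and semiample. Let $f:X\to W$ be the contraction it defines. We have $B=f^*A$ with $A$ effective and ample. For divisible $j$ we have $H^0(X,jB)=R_j$, so $g$ acts on $W$.

If $jB$ is base point free, then $\ord_E(jB)=-\min_{h\in R_j}\ord_Eh$ for every $E$. Hence $g$ is crepant for $(X,(1+\delta)B)$. The log pluricanonical representations of a projective lc pair with semiample log canonical divisor are finite \cite[Theorem 1.1]{FG14}. Thus the action on $W$ has finite order.
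\end{proof}

The general fiber of $f$ is klt with torsion canonical divisor. Let $F$ be the generic fiber, and let $G$ be the cyclic group of order $N$ generated by $g$ on $W$. Put
$$a=a(n),\qquad m=2aL(n,a),\qquad q=mL(n,m).$$
These integers depend only on $n$.

\begin{lemma}\label{factor}
There are a $g$-invariant relative $m$-form $\psi$ generating $\mathcal O_F(mK_F)$ and an $rm$-form $\theta$ on $W$ with $\tau^m=\psi^r\otimes\theta$. Moreover $g^*\theta=\lambda^m\theta$ and $\lambda^{mN}=1$.
\end{lemma}
\begin{proof}
By Theorem \ref{known}(1) and semicontinuity, $\mathcal O_F(aK_F)$ has a generator $\psi_0$. Since $B$ is vertical, $\tau^a=\psi_0^r\otimes\theta_0$ for an $ra$-form $\theta_0$ on $W$. It follows that $(g^*\psi_0/\psi_0)^r\in\C(W)$. As $\C(W)$ is algebraically closed in $\C(X)$, the map $g$ preserves the line $\C(W)\psi_0$.

The map $g^N$ acts fiberwise. By Theorem \ref{known}(2), applied to a general fiber, it fixes $\psi_0^{m/a}$. So $G$ acts semilinearly on $\C(W)\psi_0^{m/a}$, and Hilbert's Theorem 90 gives an invariant generator $\psi$. Define $\theta$ by $\tau^m=\psi^r\otimes\theta$. Then $g^*\theta=\lambda^m\theta$, and $\lambda^{mN}=1$ because $g^N$ is the identity on $W$.
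\end{proof}

Assume from now on that $s=\dim W\geq1$. Use this $\theta$ to define $\M$ as in Section \ref{cbf}. Both $\Theta$ and $\M$ are $G$-invariant.

For trivial $G$, the next lemma is the bound for moduli denominators in \cite[Theorem 1.7(i)]{HLS26}, which is proved there by taking residues on special fibers. We use the same method. That theorem cannot be applied to a quotient of $X$, since $g$ may have infinite order.

\begin{lemma}\label{inertia}
Let $P$ be a prime divisor over $W$, let $e$ be the order of its inertia group in $G$, and let $\beta=\coeff_P\M$. Then $q\beta\in e\Z$.
\end{lemma}
\begin{proof}
\emph{Step 1: reduction to a curve.} Put $h=g^{N/e}$. By averaging, choose a uniformizer $u$ at $P$ with $h^*u=\zeta u$, where $\zeta$ is a primitive $e$-th root of unity. Choose also $h$-invariant functions $y_2,\dots,y_s$, regular at $P$, whose residues form a transcendence basis of $\C(P)$. The form $\eta=\frac{du}u\wedge dy_2\wedge\dots\wedge dy_s$ is $h$-invariant and has a simple pole along $P$.

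The $m$-form $\omega_0=\psi\otimes\eta^m$ is $h$-invariant and satisfies $\omega_0^r=(\eta^{rm}/\theta)\tau^m$. By the definition of $\M$,
$$\tfrac1{rm}\ord_P(\eta^{rm}/\theta)=-1+(1-t_P)+\beta=\beta-t_P.$$
Therefore
\begin{equation}\label{weight}
\min_{E\text{ over }P}\frac{a(E,\omega_0)}{m_E}=\beta .
\end{equation}
Restrict to a general fiber of $(y_2,\dots,y_s)$, dividing $\omega_0$ by $(dy_2\wedge\dots\wedge dy_s)^m$. By generic smoothness on a log resolution, \eqref{weight} is preserved. We may thus assume that the base is a smooth curve and that $P$ is a point fixed by $h$.

\emph{Step 2: base change.} Choose $j\geq1$ with $j\beta\in\Z$, and adjoin $w=u^{1/j}$. Let $C$ be the new base curve and $o$ its point over $P$. Extend $h$ by $h^*w=\xi w$, where $\xi$ is a primitive $ej$-th root of unity with $\xi^j=\zeta$. Put $\omega=w^{-mj\beta}\omega_0$. Then
$$h^*\omega=\xi^{-mj\beta}\omega .$$
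By \eqref{weight}, every divisor over $o$ has nonnegative log discrepancy for $\omega$, and some divisor over $o$ has log discrepancy zero.

\emph{Step 3: a dlt model.} Take a smooth model $Y$, projective over $C$, whose generic fiber dominates that of the original family, and on which $B_Y(\omega)$ and the fiber $Y_o$ together have simple normal crossings. Shrink $C$ invariantly around $o$ so that all vertical components of $B_Y(\omega)$ lie over $o$. Let $\Delta$ be the sum of $(Y_o)_{\rm red}$ and the positive horizontal part of $B_Y(\omega)$. Then
$$K_Y+\Delta\sim_\Q R:=\Delta-B_Y(\omega)\geq0 .$$
The horizontal part of $R$ is exceptional over the original generic fiber, and $R$ omits a component of $Y_o$.

For small $\delta>0$ the pair $(Y,\Delta-\delta Y_o)$ is klt, and its general fiber has a good minimal model. By \cite[Theorem 2.12 and Corollary 2.9]{HX13}, an MMP with scaling over $C$ ends with a good minimal model $Y'$. This is also a $(K_Y+\Delta)$-MMP, so $(Y',\Delta')$ is dlt.

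The transform $R'$ is semiample over $C$ and has Iitaka dimension zero on the generic fiber. So it is vertical, and it is a multiple of $Y'_o$. The MMP contracts only components of $R$, so $R'$ still omits a component of the fiber. Hence $R'=0$ and $\Delta'=B_{Y'}(\omega)$.

Lemma \ref{source} now gives $\xi^{-mj\beta}\in\mu(\Res_S\omega)$, where $\Res_S\omega$ is a klt $m$-form in dimension at most $n$. By Theorem \ref{known}(2), $ej$ divides $mj\beta L(n,m)=jq\beta$.
\end{proof}

In particular $qM_V$ is integral on every model $V$. Since $m$ divides $q$, the divisor $rq\Theta_V$ is integral as well. Thus
\begin{equation}\label{gaps}
\text{every positive coefficient of $\Theta_V$ lies in }\Big[\frac1{rq},\,1-\frac1{rq}\Big].
\end{equation}
We also have
\begin{equation}\label{thetaA}
\Theta_W\geq A .
\end{equation}
Indeed, for a prime divisor $P\subset W$, a prime divisor $E\subset X$ dominating $P$ gives $t_P\leq(1-m_E\coeff_PA)/m_E\leq1-\coeff_PA$.

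\begin{lemma}\label{volume}
There is a small $\Q$-factorialization $W'\to W$, and
$$\vol\big((\Theta_{W'})_{\rm red}\big)\leq C_n\,r^{2^s-1}.$$
\end{lemma}
\begin{proof}
Let $\nu:V\to W$ be a resolution to which $\M$ descends and on which $\Theta_V$ has simple normal crossing support. By \eqref{gaps}, $(V,\Theta_V-\nu^*A)$ is sub-$\frac1{rq}$-lc. The divisor $M_V+\frac12\nu^*A$ is nef and big. By Kodaira's lemma and Bertini's theorem, it is $\Q$-linearly equivalent to some $H\geq0$ such that $(V,\Theta_V-\nu^*A+H)$ is sub-$\frac1{2rq}$-lc.

The log canonical divisor of this sub-pair is $\Q$-linearly equivalent to $-\frac12\nu^*A$. So the sub-pair is the crepant pullback of $(W,\Delta)$, where $\Delta=\Theta_W-A+\nu_*H$. By \eqref{thetaA}, $\Delta\geq0$. Thus $(W,\Delta)$ is a $\frac1{2rq}$-lc log Fano pair, and $W'$ exists by \cite{BCHM10}.

On $W'$ the negative log canonical divisor is nef and big. A small perturbation makes it ample while keeping the pair $\frac1{4rq}$-lc. Theorem \ref{bdy} gives
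$$\vol(-K_{W'})\leq C_s(4rq)^{2^s-s-1}.$$
By \eqref{gaps}, $(\Theta_{W'})_{\rm red}\leq rq\,\Theta_{W'}$. Also $-K_{W'}-\Theta_{W'}\sim_\Q M_{W'}$ is pseudo-effective. Hence $\vol((\Theta_{W'})_{\rm red})\leq(rq)^s\vol(-K_{W'})$, and the lemma follows.
\end{proof}

\begin{lemma}\label{hurwitz}
We have $v(s,q)\,N\leq\vol\big((\Theta_{W'})_{\rm red}\big)$.
\end{lemma}
\begin{proof}
Let $V_0\to W$ be a $G$-equivariant resolution to which $\M$ descends. Choose a resolution $\bar V\to V_0/G$ on which the following divisors together have simple normal crossings:
\begin{itemize}
\item the exceptional divisors over $W/G$,
\item the strict transform of the branch divisor of $W\to W/G$, and
\item the strict transform of the image of $\Supp\Theta_W$.
\end{itemize}
Let $\pi:V\to\bar V$ be the normalization in $\C(W)$. It has degree $N$, and $V$ dominates $V_0$.

The divisor $M_V$ is nef and $G$-invariant, so $M_V=\pi^*\bar M$ with $\bar M$ nef. The coefficients of $\bar M$ are the numbers $\beta/e$ of Lemma \ref{inertia}. Hence $q\bar M$ is Cartier.

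Let $\Gamma$ be the reduced divisor on $V$ formed by the strict transform of $\Supp\Theta_W$ and all exceptional divisors over $W$. By the Hurwitz formula, $K_V+\Gamma=\pi^*(K_{\bar V}+\bar\Gamma)$, where $\bar\Gamma$ has simple normal crossing support and coefficients in $\Phi_1$. Moreover
$$\pi^*(K_{\bar V}+\bar\Gamma+\bar M)\sim_\Q\Gamma-\Theta_V .$$
The coefficients of $\Theta_V$ are less than $1$, so $\Gamma-\Theta_V$ is effective with support $\Gamma$. By \eqref{thetaA}, this support contains that of the pullback of $A$. So $\Gamma-\Theta_V$ is big, and Theorem \ref{bz} gives $\vol(\Gamma-\Theta_V)\geq v(s,q)N$.

Finally, $V\dashrightarrow W'$ is a birational contraction, and the pushforward of $\Gamma-\Theta_V$ is at most $(\Theta_{W'})_{\rm red}$. Pushforward does not decrease volumes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{klt}]
The group $\mu(\tau)$ is finite, hence cyclic. Choose $g$ so that $\lambda$ is a generator. By Lemma \ref{factor}, $|\mu(\tau)|\leq mN$. If $s=0$, then $N=1$. Otherwise $N\leq C_nr^{2^s-1}$ by Lemmas \ref{volume} and \ref{hurwitz}. In both cases $s\leq n$.
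\end{proof}

\section{Proof of main results}

\begin{proof}[Proof of Theorem \ref{characters}]
Write $B=B_X(\tau)$ for an $r$-form $\tau$, and pass to a dlt modification with minimal lc center $S$. If $\lambda\in\mu(\tau)$, then $\lambda^2\in\mu(\Res_S\tau^2)$ by Lemma \ref{source}. Apply Proposition \ref{klt} to this klt $2r$-form in dimension $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
Use the notation of Section \ref{examples}. Since $D_d\equiv1\pmod r$, there is an integer $I$ with $rI=(r-1)D_d+1$. It is prime to $D_d$, and $rI\geq e_d$. By \eqref{syl},
$$\sum_{j=1}^d\Big\lfloor\frac{rI}{e_j}\Big\rfloor=\sum_{j=1}^d\frac{(r-1)D_d}{e_j}=\frac{(r-1)(D_d-1)}r=I-1.$$
So Lemma \ref{toric} applies, and we take $l=rI$. From $rD_j\geq(rD_{j-1})^2$ we get $rD_d\geq(r^2+r)^{2^{d-1}}$. Therefore
$$l>\Big(1-\frac1r\Big)\Big(1+\frac1r\Big)^2r^{2^d}\geq r^{2^d}.\qedhere$$
\end{proof}

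\begin{proof}[Proof of Theorem \ref{index}]
Since $\Phi_r\subset\Phi_{2r}$, we may assume that $r$ is even. Choose $j$ with $rj(K_X+B)\sim0$, and a generating section $\sigma$. Let $U\subset X$ be an open set, with complement of codimension at least two, on which $X$ is smooth or nodal and $\Supp B$ avoids the nodes. Since $X$ is connected and $S_2$, the set $U$ is connected.

Over $U\setminus\Supp B$, the equation $\tau^j=\sigma$ in the line bundle $\omega_U^{\otimes r}$ defines a torsor under the $j$-th roots of unity. Extend it to a finite cover of $U$ by normalizing along $B$. Let $U_0$ be a connected component. Its stabilizer is generated by a primitive $I$-th root of unity $\zeta$, for some $I$ dividing $j$, and $U=U_0/\langle\zeta\rangle$. The section $\tau^I$ descends to a $(j/I)$-th root of $\sigma$ on $U$. By the $S_2$ condition, $rI(K_X+B)\sim0$. It remains to bound $I$.

Let $X_i$ be the normalizations of $X$ in the function fields of the irreducible components of $U_0$. Let $\tau_i$ be the induced $r$-forms. Consider a component of $B$ with log discrepancy $\alpha$, and write $r\alpha=u/b$ in lowest terms. Then $u\leq r$ by the definition of $\Phi_r$. The ramification index over this component is $b$, so the divisors above it have log discrepancy $u/r\leq1$. The cover is unramified at all other points of codimension one. Hence $(X_i,B_{X_i}(\tau_i))$ is a Calabi--Yau pair. We number the components so that the first pair has coregularity $c$.

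Suppose two components of $U_0$ meet along a divisor $D$. Their forms have the same residue on $D$, since $r$ is even. On a dlt modification of either component, a minimal lc center can be chosen inside the transform of $D$. By Lemma \ref{source}, applied to $D$, the sources of the two forms are birationally equivalent as forms. Since $U_0$ is connected and nodal, the same holds for the sources of all the $\tau_i$.

The deck transformation $\zeta$ identifies $(X_1,\zeta\tau_1)$ with some $(X_i,\tau_i)$. Consequently $\zeta\in\mu(\Res_S\tau_1)$, where $\dim S=c$. Proposition \ref{klt} gives $I\leq C_cr^{2^c-1}$.

For $c\geq2$, optimality follows from Theorem \ref{sharp}(1) and \eqref{ld}. For $c=1$, take three points of $\mathbb P^1$ with coefficients $\frac1r$, $1-\frac1{r+1}$ and $1-\frac1{r(r+1)}$. This pair has index $r(r+1)$. For $c=0$ the exponent is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
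By \cite[Corollary 1.6]{Jia24} (compare \cite{MW21}), after a flop there is a contraction $f:X\to Z$ with rationally connected general fiber $F$, where $Z$ is canonical and $K_Z\sim_\Q0$. Then $Z$ is not uniruled, so $\dim F=k$.

We claim that every log place dominates $Z$. Let $V\to Z$ be a resolution to which the moduli part descends. Write $K_V\sim_\Q R$ with $R\geq0$ exceptional. The divisor $R+\Theta_V\sim_\Q-M_V$ is anti-nef, and its pushforward $\Theta_Z$ is effective. By the negativity lemma it is effective, and so it is zero. Thus $t_P\geq1$ for every $P$ over $Z$. A divisor $E$ over $P$ then has $a(E,X,B)\geq m_Et_P\geq1$, which proves the claim.

By the claim and generic smoothness, the log discrepancy of each log place is a log discrepancy of $(F,B|_F)$. This is a klt Calabi--Yau pair of dimension $k$ with $rB|_F$ integral. By Theorem \ref{index}, $rI(K_F+B|_F)\sim0$ for some $I\leq C_kr^{2^k-1}$. Now apply \eqref{ld}.
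\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
By Theorem \ref{main}, $l(d,r)$ divides $r$ times the least common multiple of the integers up to $C_dr^{2^d-1}$. Chebyshev's estimate gives the upper bound.

For the lower bound put $D=D_d$. Call a prime $p$ \emph{good} if $e_d<p<D$ and the fractional parts satisfy
$$\{p/D_1\}>\{p/D_2\}>\dots>\{p/D_d\}.$$
For such a prime, \eqref{syl} gives
$$\{rp/e_1\}=1-\{p/D_1\},\qquad \{rp/e_j\}=\{p/D_{j-1}\}-\{p/D_j\}\quad(j\geq2).$$
These numbers add up to $1-p/D$, so $\sum_j\lfloor rp/e_j\rfloor=p-1$. Also $p$ is prime to $D$, because it exceeds every $e_j$. By Lemma \ref{toric}, every good prime divides $l(d,r)$.

Give the point $(\{p/D_1\},\dots,\{p/D_{d-1}\},p/D)$ the mass $(\log p)/D$, for each prime $p<D$. We show that these measures converge to Lebesgue measure on $[0,1]^d$ as $r\to\infty$. Fix $x\in(0,1]$ and a nonzero $(h_1,\dots,h_{d-1})\in\Z^{d-1}$, and put $\alpha=\sum h_j/D_j$. By the prime number theorem and Weyl's criterion, it suffices to show that
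\begin{equation}\label{weyl}
\sum_{p\leq xD}e^{2\pi ip\alpha}\log p=o(D).
\end{equation}

Let $Q$ be the denominator of $\alpha$, and let $J$ be the largest index with $h_J\neq0$. The integer $D_J\alpha$ is congruent to $h_J$ modulo $e_J$, so $e_J$ divides $Qh_J$. Thus
$$r/|h_J|\leq Q\leq D_{d-1}\leq D^{1/2}.$$
Vinogradov's estimate \cite[Chapter 25]{Dav00} bounds the sum in \eqref{weyl} by
$$O\big((DQ^{-1/2}+D^{4/5}+D^{1/2}Q^{1/2})(\log D)^4\big).$$
This is $o(D)$, because $\log D=O(\log r)$.

The region $x_1>\dots>x_d$ has volume $1/d!$. The primes $p\leq e_d$ have total mass $o(1)$, since $e_d=O(r^{2^{d-1}})$ and $d\geq2$. Hence
$$\log l(d,r)\geq\sum_{p\text{ good}}\log p=\Big(\frac1{d!}+o(1)\Big)r^{2^d-1}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
We may assume that $r$ is even. Let $I$ be the Cartier index of $r(K_X+B)$ at $x$. After shrinking $X$, let $Z\to X$ be the corresponding cyclic cover. It has a single point $z$ over $x$, and $z$ is an lc center of the crepant pullback $(Z,B_Z)$. We have $B_Z=B_Z(\tau)$ for an $r$-form $\tau$ on which the Galois group acts by a character of order $I$.

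Apply Lemma \ref{source} to a dlt modification of $(Z,B_Z)$. It shows that $I\leq|\mu(\Res_S\tau)|$ with $\dim S\leq d-1$. Proposition \ref{klt} gives $rI\leq C_dr^{2^{d-1}}$.

For optimality, take the cone, with respect to an ample Cartier divisor, over a $(d-1)$-dimensional pair from Theorem \ref{sharp}(1). Its vertex is an lc center. The Cartier index there equals the index of the pair \cite[Lemma 3.1 and Proposition 3.14]{Kol13}.
\end{proof}

\end{document}
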